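\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\VB}{\mathsf{VB}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
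\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Adjoint Representation of a Higher Differentiable Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trentinaglia proved that the representation up to homotopy obtained by splitting a higher vector bundle is independent of the cleavage, up to isomorphism. We show that the splittings form a contractible space, and that the semidirect product is an equivalence of $\infty$-categories from representations up to homotopy to higher vector bundles. We then remove the dependence on the base: for arbitrary higher Lie groupoids, the dg-category of representations up to homotopy that are bounded on at least one side is Morita invariant, and so is the adjoint representation. This solves a problem of Arias Abad and Crainic. The boundedness hypothesis cannot be dropped, even for an open cover of the circle.
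\end{abstract}

\tableofcontents

\section{Introduction}

Higher Lie groupoids serve in geometry as presentations of higher stacks, and one stack has many presentations. A construction that starts from a higher Lie groupoid $G$ and some auxiliary data must therefore pass two tests before it can be said to describe the stack. Its result must not depend on the data, and it must not change when $G$ is replaced by a Morita equivalent groupoid. This paper puts the adjoint representation, and the theory of representations up to homotopy to which it belongs, through both tests.

For a Lie groupoid, the adjoint representation was constructed by Arias Abad and Crainic \cite{AC} from a connection. Gracia-Saz and Mehta \cite{GSM} recognized it as a splitting of the tangent VB-groupoid. Del Hoyo and Trentinaglia \cite{dHT} introduced higher vector bundles, and showed that a semidirect product construction identifies representations up to homotopy with higher vector bundles carrying cleavages of a special kind. Tangent bundles of higher Lie groupoids need not admit such cleavages. Trentinaglia \cite{T} works instead with arbitrary normal cleavages, and his main theorem \cite[Thm.~4.1]{T} says that any two of them give isomorphic representations. He also sketches a proof that splitting is an equivalence of homotopy categories, and suggests that it may be an $\infty$-functor \cite[\S4.4]{T}.

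Less is known about the second test. The Morita invariance of the derived category of representations up to homotopy was posed as a problem in \cite[Ex.~3.18]{AC}. Del Hoyo and Ortiz \cite{dHO} solved it for two-term representations of Lie groupoids. Del Hoyo, Ortiz and Studzinski \cite{dHOS} proved the invariance of cohomology with coefficients in a bounded representation of a Lie groupoid. They left two questions open: the invariance of cohomology for higher Lie groupoids, and that of the derived category. For open covers of a space, the descent of bounded complexes of vector bundles was studied by Wei \cite{W}; see also \cite{BHW}.

Our first result, Theorem \ref{thm:A}, strengthens Trentinaglia's theorem. We define a splitting of a higher vector bundle without reference to cleavages. The splittings form a \emph{contractible} Kan complex, which contains the representations of \cite{T}, and the semidirect product is an equivalence of simplicial categories. Our second result, Theorem \ref{thm:B}, answers both questions of \cite{dHOS}. Pullback along a hypercover of Lie $\infty$-groupoids is a quasi-isomorphism on all complexes of morphisms. It is also essentially surjective, up to homotopy, on the representations concentrated in any given interval of degrees other than $\Z$. For the interval $\Z$ this last statement is false. The adjoint representation is preserved by hypercovers (Corollary \ref{cor:Ad}), so it is an invariant of the stack.

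Both results come from one theorem, which splits a higher vector bundle and pushes it down a hypercover in the same step. The method is an induction over the skeleta of the base. It is a smooth linear version of E.~H.~Brown's theorem on twisted tensor products \cite{Br}, applied to the linear cochains used in \cite{dHO,dHOS}.

The principal results are stated at the beginning of section \ref{sec:main} and proved there. They rest on Theorem \ref{thm:key}, whose proof is laid out in section \ref{sub:filtration} and completed in section \ref{sub:technical}. Section \ref{sec:prelim} fixes notation and is mostly a review.

\section{Representations up to homotopy and higher vector bundles}\label{sec:prelim}

Manifolds are Hausdorff, paracompact and of bounded dimension, and vector bundles are real and of bounded rank. These bounds may vary with the simplicial or cohomological degree. Every vector bundle is then a direct summand of a trivial one.

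We use the notation and signs of \cite{T}. Faces and degeneracies are $d_i$ and $u_j$, and $x\sigma$ is the result of acting on a simplex $x$ by a poset map $\sigma$. The faces spanned by the first and the last $k+1$ vertices of $x$ are $s_kx$ and $t_kx$. We put $s=s_0$, $t=t_0$, and write $1_nx$ for the degenerate $n$-simplex on a vertex $x$. Degrees are cohomological, so $n$-chains have degree $-n$. For standard facts on simplicial sets see \cite{GJ}.

\subsection{Vector fibrations and hypercovers}

We often use the following remark.
\begin{itemize}
\item[$(*)$] If a sequence $B'\to B\to B''$ of vector bundle maps is exact at every point, both maps have locally constant rank.
\end{itemize}
Indeed, the two ranks are lower semicontinuous and their sum is $\rk B$. It follows that a pointwise exact complex of vector bundles, bounded or not, is contractible. By a \emph{quasi-isomorphism} of complexes of vector bundles we mean a pointwise one; by the above it is a homotopy equivalence.

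Let $G$ be a simplicial manifold. A \emph{vector fibration}, or \emph{higher vector bundle}, is a simplicial vector bundle $V\to G$ whose projection is a Kan fibration of simplicial sets. It is \emph{acyclic} if the projection is a trivial Kan fibration. By $(*)$, the horns of a given type in $V$ lying over the simplices of $G_n$ form a vector bundle on $G_n$, which is a quotient of $V_n$. In the acyclic case the same holds for boundaries. The bundles $V^{-n}=1_n^*V_n$ on $G_0$ form a complex with differential
\begin{equation}\label{eq:moore}
 d=(-1)^{n-1}\sum_{i=0}^n(-1)^id_i .
\end{equation}
Its quotient by the degenerate simplices is the \emph{Dold--Kan complex} $\hat V$.

A simplicial manifold is a \emph{Lie $\infty$-groupoid} if its horn spaces are manifolds and its horn restriction maps are surjective submersions. Its tangent bundle is then a vector fibration \cite[\S3.1]{T}. A smooth simplicial map $f\colon H\to G$ of Lie $\infty$-groupoids is a \emph{hypercover} if the maps
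\begin{equation}\label{eq:matching}
 H_n\longrightarrow G_n\times_{\partial\Delta^n(G)}\partial\Delta^n(H),\qquad n\ge0,
\end{equation}
are surjective submersions. Each target is a manifold, being built from $G_n$ by successive base changes of the preceding maps. \emph{Morita equivalence} is the equivalence relation generated by hypercovers \cite{Z,BG}.

For a pointed manifold $(U,u)$ let $G(U,u)$ be the simplicial set of germs at $u$ of smooth maps $U\to G_n$. If $V\to G$ is a vector fibration, then $V(U,u)\to G(U,u)$ is a Kan fibration, because surjections of vector bundles split. Its fibres are modules over the ring of germs of functions.

\begin{defn}
A smooth simplicial map $f\colon H\to G$ is \emph{aspherical} if every $f_n$ is a submersion and, for every $(U,u)$, every base change of $H(U,u)\to G(U,u)$ is a weak equivalence.
\end{defn}

A hypercover is aspherical, since on germs it is a trivial Kan fibration. So is the projection $K\times G\to G$ for a finite, weakly contractible simplicial set $K$. We need this second example, and for that reason we work over arbitrary simplicial manifolds until section \ref{sec:main}.

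Let $X$ be a cosimplicial vector space, such as the space of fibrewise linear functions on a simplicial vector bundle. A surjection $\sigma\colon[n]\to[p]$ gives a map $\sigma_*\colon X^n\to X^p$. An element of $X^n$ is \emph{normalized} if it is killed by all $\sigma_*$ with $p<n$. There is a natural projector $\Pi$ onto the normalized elements, given by an integer combination of simplicial operators.

\begin{lem}\label{lem:DK}
Fix $r\le n$. Let elements $x_\sigma\in X^p$ be given for all surjections $\sigma\colon[n]\to[p]$ with $p\le r$, such that $\tau_*x_\sigma=x_{\tau\sigma}$ for every surjection $\tau$. Then some $x\in X^n$ has $\sigma_*x=x_\sigma$ for all these $\sigma$.
\end{lem}

\begin{proof}
The Dold--Kan decomposition says that $x\mapsto(\Pi\sigma_*x)_\sigma$ identifies $X^n$ with the product, over all surjections $[n]\to[p]$, of the normalized parts of the $X^p$. Choose $x$ with components $\Pi x_\sigma$ for $p\le r$. Then $\sigma_*x$ and $x_\sigma$ have the same components.
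\end{proof}

\subsection{The dg-category of representations up to homotopy}

Let $E$, $F$ be $\Z$-graded vector bundles on $G_0$. A \emph{cochain} $\Phi$ of degree $|\Phi|$ from $E$ to $F$ is a sequence of vector bundle maps $\Phi_m\colon s^*E\to t^*F$ on $G_m$, $m\ge0$, of degree $|\Phi|-m$. It is \emph{normalized} if it vanishes on degenerate simplices. The normalized cochains form a graded vector space $\Hom(E,F)=\Hom_G(E,F)$. The formulas
\begin{align*}
 (\Phi\Psi)_m(g)&=\sum_{k+l=m}(-1)^{k|\Psi|}\Phi_k(t_kg)\Psi_l(s_lg),\\
 (\delta\Phi)_m(g)&=(-1)^{|\Phi|}\sum_{0<i<m}(-1)^{m-i}\Phi_{m-1}(d_ig)
\end{align*}
define an associative composition of cochains and a graded derivation with $\delta^2=0$.

A \emph{pre-representation} on $E$ is a cochain $R$ of degree one from $E$ to $E$ such that $R_0^2=0$, $R_1$ is the identity on degenerate edges, and $R_m$ vanishes on degenerate simplices for $m\ge2$. Every complex $(E,R_0)$ carries one: extend the identity from the degenerate edges to $G_1$ and put $R_m=0$ for $m\geq2$. Given pre-representations $(E,R)$ and $(F,S)$, set
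\[
 \Omega_R=\delta R+RR,\qquad D\Phi=S\Phi+\delta\Phi-(-1)^{|\Phi|}\Phi R .
\]
Then $D$ obeys the Leibniz rule, $D\Omega_R=0$, and $D^2\Phi=\Omega_S\Phi-\Phi\Omega_R$. The cochain $\Omega_R$ is normalized, and so is $D\Phi$ if $\Phi$ is: on a degenerate simplex, the terms vanish or cancel in pairs.

A (unital) \emph{representation up to homotopy}, or simply a \emph{representation}, is a pre-representation with $\Omega_R=0$. Representations form a dg-category $\Rep^\infty(G)$. Its cocycles of degree zero are the \emph{intertwiners}, and cohomologous intertwiners are called \emph{homotopic}. For an interval $J\subset\Z$ let $\Rep_J(G)$ consist of the representations concentrated in the degrees $J$. For $0\le N\le\infty$ put $\Rep^N_+(G)=\Rep_{[-N,0]}(G)$. The \emph{trivial representation} $\one$ is the trivial line bundle in degree zero with $R_1=1$. The cohomology of $G$ with coefficients in $E$ is $H^*(G;E)=H^*\Hom(\one,E)$.

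Let $\Fil^p\Hom(E,F)$ consist of the $\Phi$ with $\Phi_m=0$ for $m<p$. This filtration is complete, as are all those below. We shall use the standard fact that a map of completely filtered complexes which is a quasi-isomorphism on $\gr^p$ for all $p\ge p_0$ is one on $\Fil^{p_0}$.

\begin{lem}[{cf.\ \cite[Prop.~3.28]{AC}}]\label{lem:invert}
An intertwiner $\Phi\colon E\to F$ is an isomorphism if $\Phi_0=\id$. It is a homotopy equivalence if $\Phi_0$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
In the first case a geometric series gives the inverse. In the second, $\Phi_0$ is a homotopy equivalence. Hence composition with $\Phi$, as a map $\Hom(F,F')\to\Hom(E,F')$, is a homotopy equivalence on each $\gr^p$. It is thus a quasi-isomorphism for every $F'$, and Yoneda's lemma applies.
\end{proof}

In particular the derived category of \cite{AC} is the homotopy category $H^0$ of the dg-category.

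\subsection{Linear cochains, semidirect products, and splittings}

Let $f\colon H\to G$ be a smooth simplicial map, $V$ a simplicial vector bundle over $H$, and $q\colon V\to G$ the composite projection. For pre-representations $E$, $F$ of $G$, let
\[
 \Hom_V^{\mathrm{lin}}(E,F)\subset\Hom_V(q^*E,q^*F)
\]
consist of the cochains that are linear along the fibres of $V_n\to H_n$. These are stable under $D$ and under composition with cochains on $G$. For $V=H\times\R$ we recover $\Hom_H(f^*E,f^*F)$. We put $C(V;F)=\Hom_V^{\mathrm{lin}}(\one,F)$. For $\theta\in C^0(V;F)$ and $v\in V_n$,
\begin{equation}\label{eq:cocycle}
 (D\theta)(v)=\sum_{k=0}^nS_k(t_kqv)\,\theta(s_{n-k}v)+\sum_{i=0}^{n-1}(-1)^{n-i}\theta(d_iv).
\end{equation}
Restriction to the simplices $1_nx$ of $H$ gives a map $\hat\theta\colon\hat V\to f^*F$. It is a chain map if $D\theta=0$.

Let $F\in\Rep^\infty_+(G)$. Its \emph{semidirect product} $\bar F\to G$ has, over $g\in G_n$, the fibre
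\[
 \bar F_g=Z^0\Hom_{\Delta^n}(\one,g^*F),
\]
with the evident simplicial operators. An element $e$ has one component $e_\alpha$ for each nonempty $\alpha\subset[n]$. The equations $(De)_\alpha=0$ with $0\in\alpha$ express the components with $0\notin\alpha$ in terms of the others, and they imply the remaining equations because $D^2=0$. So $\bar F_n$ is a vector bundle, and one recovers the formulas of \cite{dHT} and \cite[\S4.4]{T}.

The top component $\tau(e)=e_{[n]}$ is a cocycle $\tau\in C^0(\bar F;F)$, and $\hat\tau$ identifies the Dold--Kan complex of $\bar F$ with $F$. For $V$ over $G$, composition with $\tau$ is a bijection
\begin{equation}\label{eq:yoneda}
 \{\text{morphisms }V\to\bar F\text{ over }G\}\;\cong\;Z^0C(V;F).
\end{equation}
Its inverse sends $\theta$ to the morphism taking $v$ to the family of values of $\theta$ on the faces of $v$. An intertwiner $\Phi\colon E\to F$ gives the morphism $\bar E\to\bar F$ corresponding to $\Phi\tau$. The construction commutes with pullback.

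For a Lie $\infty$-groupoid $G$, let $\VB^N(G)$ be the category of vector fibrations whose horn lifts are unique in dimensions greater than $N$. Their Dold--Kan complexes lie in the degrees $[-N,0]$. The semidirect product takes $\Rep^N_+(G)$ into $\VB^N(G)$; see \cite{dHT} and \cite[\S4.4]{T}.

\begin{defn}
A \emph{model} of $V\to H$ along $f$ is a pair $(E,\theta)$, with $E\in\Rep^\infty_+(G)$ and $\theta\in Z^0C(V;E)$, such that $\hat\theta\colon\hat V\to f^*E$ is a quasi-isomorphism. A \emph{splitting} of $V$ is a model along $f=\id$ whose underlying complex is $\hat V$ and for which $\hat\theta=\id$.
\end{defn}

By \eqref{eq:yoneda}, a splitting is a representation on $\hat V$ together with a morphism from $V$ to its semidirect product that induces the identity of $\hat V$.

\section{Splitting a higher vector bundle along an aspherical map}\label{sec:key}

\begin{thm}\label{thm:key}
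Let $f\colon H\to G$ be an aspherical map of simplicial manifolds, and $V$ a vector fibration over $H$.
\begin{enumerate}
\item[(i)] For all $E,F\in\Rep^\infty(G)$, the pullback $\Hom_G(E,F)\to\Hom_H(f^*E,f^*F)$ is a quasi-isomorphism.
\item[(ii)] $V$ has a model $(E,\theta)$ along $f$. If $\hat V$ lies in the degrees $[-N,0]$, we can take $E\in\Rep^N_+(G)$. If $f=\id$, then $V$ has a splitting.
\item[(iii)] For every model $(E,\theta)$ and every $F\in\Rep^\infty(G)$, the map
\[
 \theta^*\colon\Hom_G(E,F)\longrightarrow C(V;F),\qquad\Phi\longmapsto\Phi\theta,
\]
is a quasi-isomorphism. It is also one on each step of the filtration defined below.
\end{enumerate}
\end{thm}

\subsection{The skeletal filtration}\label{sub:filtration}

Let $\Fil^p\Hom_V^{\mathrm{lin}}(E,F)$ consist of the cochains that vanish on every $v$ for which $qv$ is a degeneracy of a simplex of dimension less than $p$. Such cochains have no components on $V_n$ for $n<p$. The filtration is preserved by $D$, and
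\begin{equation}\label{eq:mult}
 \Fil^p\Hom(E,F)\cdot\Fil^rC(V;E)\subset\Fil^{p+r}C(V;F).
\end{equation}
To see this, let $qv=g\sigma$ with $g\in G_j$ and $j<p+r$. A term $\Phi_k(t_kqv)\theta(s_lv)$ vanishes unless $k\ge p$ and $\sigma$ is injective on the last $k+1$ vertices. In that case $s_lqv$ factors through a face of $g$ of dimension at most $j-k<r$, so the term vanishes anyway.

We describe the graded pieces by means of sheaves. For a manifold $M$, consider the site of all manifolds mapping to $M$ (of cardinality below a fixed bound), with the topology of open covers. Let $\Mod(M)$ be the abelian category of sheaves of modules over $\cO=C^\infty$ on this site. Exactness can be tested on the stalks at germs $z\colon(U,u)\to M$. By partitions of unity, taking sections over any object of the site is exact. Vector bundles on $M$ form a full subcategory of $\Mod(M)$.

For a smooth map $\pi\colon Y\to M$ and a vector bundle $B$ on $Y$, let $\pi_!B$ be the sheaf associated with
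\[
 (z\colon U\to M)\longmapsto\bigoplus_{y\colon U\to Y,\ \pi y=z}\Gamma(y^*B).
\]
Its stalk at $z$ is the corresponding sum over germs $y$. The morphisms $\pi_!B\to\mathcal S$ are the sections of $B^*\otimes\mathcal S$ over $Y$. Since $B$ is a summand of a trivial bundle, $\pi_!B$ is \emph{projective}. We shall use the fact that a quasi-isomorphism between complexes of projectives in degrees $\le0$ is a homotopy equivalence.

Fix $p\ge0$. For $\sigma\colon[n]\to[p]$ consider the manifold
\[
 H_\sigma=\{(g,h)\in G_p\times H_n: g\sigma=fh\},
\]
with its projection $\pi_\sigma$ to $G_p$. The sheaves $\bigoplus_\sigma\pi_{\sigma!}V_n$ form a simplicial object of $\Mod(G_p)$. Divide it by the summands with $\sigma$ not surjective. Let $L_p=L_p(V)$ be the normalized chain complex of the quotient, with differential \eqref{eq:moore}. It is a complex of projectives in degrees $\le0$. If $f=\id$, then $L_0=\hat V$. Finally, let $T_pF\subset t^*F$ be the complex of sheaves on $G_p$ whose sections over $U\to G_p$ are those vanishing at all points sent to degenerate simplices.

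\begin{lem}\label{lem:gr}
For pre-representations $E$, $F$ of $G$, restriction to the $H_\sigma$ is an isomorphism of complexes
\[
 \gr^p\Hom_V^{\mathrm{lin}}(E,F)\cong\Hom^\bullet_{\Mod(G_p)}(L_p\otimes s^*E,\,T_pF).
\]
\end{lem}

In particular, a cochain $\theta\in C^0(V;E)$ with $D\theta\in\Fil^1$ determines a chain map $\theta_{(0)}\colon L_0\to E$, and every chain map arises in this way.

To compute the stalks of $L_p$, let $W\to X$ be a Kan fibration of simplicial sets whose fibres $W_x$ are modules over a ring, with linear simplicial operators. For a simplicial map $Y\to X$, let $\mathcal C(Y)$ be the normalized chain complex of the simplicial module $n\mapsto\bigoplus_{y\in Y_n}W_y$.

\begin{lem}\label{lem:homotopy}
A weak equivalence $Y'\to Y$ over $X$ induces a quasi-isomorphism $\mathcal C(Y')\to\mathcal C(Y)$.
\end{lem}

We apply this to $V(U,u)\to H(U,u)$. For a germ $g\colon(U,u)\to G_p$ and a simplicial subset $K\subset\Delta^p$, put $Y_g(K)=K\times_{G(U,u)}H(U,u)$. The projection $Y_g(K)\to K$ is a weak equivalence because $f$ is aspherical, and
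\begin{equation}\label{eq:stalk}
 (L_p)_g=\mathcal C(Y_g(\Delta^p))\big/\mathcal C(Y_g(\partial\Delta^p)).
\end{equation}
For $p=0$, the simplicial set $Y_g(\Delta^0)$ is weakly contractible. So each of its vertices, that is, each germ $y$ in $H_0$ over $g$, gives a quasi-isomorphism
\begin{equation}\label{eq:vertex}
 \hat V_y\longrightarrow(L_0)_g ,
\end{equation}
where $\hat V_y$ is the stalk of $\hat V$ at $y$. Hence $\theta_{(0)}$ is a quasi-isomorphism if and only if $\hat\theta$ is.

\begin{lem}\label{lem:compare}
Let $E$ be a pre-representation in degrees $\le0$. Let $\theta\in C^0(V;E)$ be such that $D\theta\in\Fil^1$ and $\theta_{(0)}$ is a quasi-isomorphism. Then $\theta^*\colon\gr^p\Hom(E,F)\to\gr^pC(V;F)$ is a quasi-isomorphism for every $p\ge0$ and every pre-representation $F$.
\end{lem}

\begin{lem}\label{lem:global}
Let $L$ be a complex in $\Mod(M)$ in degrees $\le0$, and let $r_0,r_1,\dots$ be integers. Suppose that near each point of $M$ there is a quasi-isomorphism $P\to L$, where $P$ is a complex of vector bundles in the degrees $[-N,0]$ with $\rk P^{-n}\le r_n$. Then there is a quasi-isomorphism $E\to L$, where $E$ is a complex of vector bundles on $M$ in the degrees $[-N,0]$. The value $N=\infty$ is allowed.
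\end{lem}

\begin{lem}\label{lem:correct}
Let $(E,R)$ be any pre-representation and let $\theta\in C^0(V;E)$ have $D\theta\in\Fil^1$. Suppose that $\theta^*\colon\gr^p\Hom(E,E)\to\gr^pC(V;E)$ is a quasi-isomorphism for all $p\ge1$. Then $R$ and $\theta$ can be changed by elements of $\Fil^1$ so that $R$ becomes a representation and $\theta$ a cocycle.

Let $B\subset G$ be a simplicial subset which is open and closed in each degree. If $\Omega_R$ and $D\theta$ vanish over $B$, no change is needed over $B$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:key}]
(i) By Lemma \ref{lem:gr}, the pullback is induced on $\gr^p$ by the map $L_p(H\times\R)\to L_p(G\times\R)$. On stalks this is the map of ordinary chain complexes induced by
\[
 (Y_g(\Delta^p),Y_g(\partial\Delta^p))\longrightarrow(\Delta^p,\partial\Delta^p).
\]
It is a quasi-isomorphism, hence a homotopy equivalence of complexes of sheaves. It remains a homotopy equivalence after we apply $\Hom^\bullet(-\otimes s^*E,T_pF)$, whether or not $E$ and $F$ are bounded.

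(ii) The map $f_0$ is a surjective submersion. Each local section $y$ of $f_0$ gives a local chain map $y^*\hat V\to L_0$, which is a quasi-isomorphism by \eqref{eq:vertex}. Lemma \ref{lem:global} yields a complex $E$ and a quasi-isomorphism $E\to L_0$. Let $\theta_{(0)}\colon L_0\to E$ be a homotopy inverse. If $f=\id$, take instead $E=\hat V$ and $\theta_{(0)}=\id$. Choose a pre-representation on $E$, and lift $\theta_{(0)}$ to a cochain $\theta$ by Lemma \ref{lem:gr}. Now apply Lemmas \ref{lem:compare} and \ref{lem:correct}.

(iii) This follows from Lemma \ref{lem:compare} by completeness.
\end{proof}

\subsection{Proofs of the technical lemmas}\label{sub:technical}

\subsubsection*{Proof of Lemma \ref{lem:gr}}

An element of the right-hand side is a family of linear cochains $\varphi_\sigma$, defined over the $H_\sigma$ for the surjections $\sigma\colon[n]\to[p]$. They must vanish over the degenerate simplices of $G_p$, and on the degenerate simplices of $V$. Restriction maps $\Fil^p$ to such families, with kernel $\Fil^{p+1}$.

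We first compare differentials. Let $\varphi\in\Fil^p$ have degree $a$, and let $v\in V_n$ lie over $g\sigma$. Consider the term $S_k(t_kqv)\varphi(s_{n-k}v)$ with $k\ge1$. If $\sigma(n-1)<\sigma(n)$, it vanishes because $\varphi\in\Fil^p$, and so does $\varphi(d_nv)$. Otherwise $t_kqv$ is degenerate, and the term is $\varphi(d_nv)$ for $k=1$ and zero for $k\geq2$. The terms involving $R$ behave in the same way at the first vertex. Thus
\[
 (D\varphi)(v)=S_0\varphi(v)+(-1)^a\sum_{i=0}^n(-1)^{n-i}\varphi(d_iv)-(-1)^{a+n}\varphi(v)R_0 .
\]
This is the differential of the right-hand side.

It remains to extend a given family $(\varphi_\sigma)$ to a cochain. We may treat one $n\geq p$ and one homogeneous component of $E$ and of $F$ at a time. Realizing these components as summands of trivial bundles on $G_0$, we may assume that the $\varphi_\sigma$ are real valued. Each $H_\sigma$ is a closed submanifold of $H_n$.

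We first find a linear function $\varphi$ on $V_n$, not necessarily normalized, which restricts to all the $\varphi_\sigma$. Use a partition of unity on $H_n$. We may then assume that the $\varphi_\sigma$ are supported over a compact subset of an open set $O\cong O'\times\R^k$, on which $f_n$ is the projection to $O'\subset G_n$ and $V_n$ is trivial of rank $r$. Extended by zero, each $\varphi_\sigma$ is an element of $C^\infty(G_p\times\R^k,\R^r)$ that vanishes on the degenerate simplices of $G_p$. Apply Lemma \ref{lem:DK} to $C^\infty(G_\bullet\times\R^k,\R^r)$, prescribing zero in dimensions below $p$. Multiply the result by a cutoff function supported in $O$, and sum over the partition.

Now let $V'\subset V$ be the inverse image of the $p$-skeleton of $G$. It is a simplicial subset, and the restriction of $\varphi$ to $V'_n$ is given by the $\varphi_\sigma$. This restriction vanishes over the $(p-1)$-skeleton and on the degenerate simplices of $V'$. By naturality of $\Pi$, the normalized linear function $\Pi\varphi$ agrees with $\varphi$ on $V'_n$. It is the required extension. \qed

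\subsubsection*{Proof of Lemma \ref{lem:homotopy}}

We may work with unnormalized chains. Suppose first that $Y=\Delta^p$ and that $Y'$ is the vertex $0$. A simplex outside $Y'$ is uniquely of the form $0^{j+1}\sigma$, where $j\ge-1$ and $\sigma$ is an $m$-simplex of the face opposite $0$, with $m\ge0$. Thus $\mathcal C(Y)/\mathcal C(Y')$ is the total complex of a double complex indexed by $(j,m)$. For fixed $\sigma$, the complex in the $j$ direction is that of the augmented simplicial module $j\mapsto W_{0^{j+1}\sigma}$.

Let $w\in W_{0^{j+1}\sigma}$ satisfy $d_0w=\dots=d_jw=0$, which is no condition for $j=-1$. Then there is $w'\in W_{0^{j+2}\sigma}$ with $d_0w'=w$ and $d_1w'=\dots=d_{j+1}w'=0$. This is because the union of a nonempty proper set of facets of a simplex is anodyne in it. So the complexes in the $j$ direction are acyclic, and the lemma holds in this case.

By symmetry it holds for the last vertex of a simplex. It then holds for any vertex $k$, by passing through the face $\{0,\dots,k\}$. The functor $\mathcal C$ preserves colimits and monomorphisms. By Mayer--Vietoris and induction on the number of faces, the lemma holds for the inclusion of $k$ in any union of faces containing $k$. It therefore holds for horn inclusions, and so for all anodyne maps. Finally, a weak equivalence is an anodyne map followed by a trivial fibration, and a trivial fibration has an anodyne section. \qed

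\subsubsection*{Proof of Lemma \ref{lem:compare}}

Let $s^*E[p]$ be $s^*E$ with degrees lowered by $p$ and differential $(-1)^pR_0$. Then
\[
 \gr^p\Hom(E,F)=\Hom^\bullet(s^*E[p],T_pF).
\]
Let $\Phi\in\Fil^p$, and let $v$ lie over $g\sigma$ with $\sigma\colon[n]\to[p]$ surjective. Since $\Phi$ is normalized, $(\Phi\theta)(v)$ equals $\Phi_p(g)\theta(s_{n-p}v)$ if $\sigma=(0,\dots,0,1,2,\dots,p)$, and vanishes otherwise. So on $\gr^p$ the map $\theta^*$ is composition with
\[
 \theta_{(p)}\colon L_p\longrightarrow s^*E[p],
\]
given by $v\mapsto\theta(s_{n-p}v)$ on the summand of that one $\sigma$ and by zero on the others. It suffices to show that $\theta_{(p)}$ is a quasi-isomorphism, for it is then a homotopy equivalence.

Let $p\geq1$, fix a germ $g$ in $G_p$, and abbreviate $\mathcal C(Y_g(K))$ to $\mathcal C_K$. Let $\Lambda$ be the horn obtained from $\partial\Delta^p$ by removing the face opposite $p$. By \eqref{eq:stalk} there is an exact sequence
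\[
 0\longrightarrow(L_{p-1})_{d_pg}\longrightarrow\mathcal C_{\Delta^p}/\mathcal C_\Lambda\longrightarrow(L_p)_g\longrightarrow0 .
\]
The middle term is acyclic by Lemma \ref{lem:homotopy}. Hence the connecting map $b\colon(L_p)_g\to(L_{p-1})_{d_pg}$, which anticommutes with $d$, is an isomorphism on cohomology. Up to an overall sign, $b$ sends an $n$-chain $v$ over $\sigma$ to $d_nv$ if $\sigma^{-1}(p)=\{n\}$, and to zero otherwise. So the stalk of $\theta_{(p)}$ at $g$ is $\pm\theta_{(0)}b^p$, which is a quasi-isomorphism. \qed

\subsubsection*{Proof of Lemma \ref{lem:global}}

This is the usual construction of a resolution, with a bound on the number of generators. Suppose that we have a complex $E'$ of vector bundles in the degrees $(-n,0]$, and a map $E'\to L$ whose cone $Q$ is exact in degrees $>-n$. For $n=0$ take $E'=0$. Locally the map lifts to $P$ up to homotopy, so $Q$ is locally quasi-isomorphic to the cone $Q'$ of a map $E'\to P$. The complex $Q'$ consists of vector bundles and is exact in degrees $>-n$. Its cocycles of degree $-n$ therefore form a direct summand of $P^{-n}\oplus E'^{\,1-n}$. It follows that $\mathcal H=H^{-n}(Q)$ is locally generated by $r$ sections, for a single integer $r$.

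By dimension theory, every open cover of $M$ has a refinement consisting of $\dim M+1$ families of pairwise disjoint open sets. So $M$ is covered by $\dim M+1$ open sets on each of which $\mathcal H$ is generated by $r$ sections. Multiply these sections by a subordinate partition of unity and extend them by zero. At each germ some member of the partition is invertible, so we obtain an epimorphism $E^{-n}\to\mathcal H$ from a trivial bundle of rank $r(\dim M+1)$. Lift it to the cocycles of $Q$. This extends $E'\to L$ by one term and makes the cone exact in degree $-n$.

If $N=\infty$, continue indefinitely. If $N$ is finite, then at the stage $n=N$ the complex $Q'$ vanishes in degrees $<-N$. Hence $\mathcal H$ is a vector bundle, and it is the only cohomology sheaf of $Q$. Taking $E^{-N}=\mathcal H$ makes the cone acyclic. \qed

\subsubsection*{Proof of Lemma \ref{lem:correct}}

The complexes $\gr^p$, and the map $\theta^*$ between them, depend only on $R$ and $\theta$ modulo $\Fil^1$. Write $\Omega=\Omega_R$, and suppose that $\Omega$ and $D\theta$ lie in $\Fil^p$. This holds for $p=1$. We compute modulo $\Fil^{p+1}$, using \eqref{eq:mult}.

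We have $D\Omega=0$ and $\Omega\theta=D(D\theta)$. As $\theta^*$ is injective on the cohomology of $\gr^p$, there is $\rho\in\Fil^p\Hom^1(E,E)$ with $\Omega+D\rho\equiv0$. Then $D\theta+\rho\theta$ is a cocycle of $\gr^pC(V;E)$. As $\theta^*$ is surjective on cohomology, we can change $\rho$ by a cocycle of $\gr^p$ and find $\eta\in\Fil^pC^0(V;E)$ such that $D\theta+\rho\theta+D\eta\equiv0$. For the pair $(R+\rho,\theta+\eta)$, the two obstructions become
\[
 \Omega+D\rho+\rho\rho\qquad\text{and}\qquad D\theta+\rho\theta+D\eta+\rho\eta .
\]
Both lie in $\Fil^{p+1}$. The successive corrections converge, since only finitely many affect a given simplicial degree.

For the last assertion, multiply $\rho$ and $\eta$ at each stage by the characteristic function of the complement of $B$. For surjective $\sigma$ we have $g\sigma\in B$ if and only if $g\in B$. So on $\gr^p$ this is multiplication by a function on $G_p$, which commutes with $D$ and $\theta^*$ and fixes the classes of $\Omega$ and $D\theta$. \qed

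\section{Independence of the splitting and of the presentation}\label{sec:main}

From now on $G$ is a Lie $\infty$-groupoid. For a vector fibration $V\to G$, let $\Spl(V)$ be the simplicial set whose $k$-simplices are the splittings of $\Delta^k\times V\to\Delta^k\times G$. For two vector fibrations, or two representations, let $\Map(-,-)$ be the simplicial vector space whose $k$-simplices are the morphisms, or the intertwiners, between their pullbacks to $\Delta^k\times G$. This makes $\VB^N(G)$ and $\Rep^N_+(G)$ simplicial categories, and the semidirect product a simplicial functor. A simplicial functor is an \emph{equivalence} if it is a weak equivalence on mapping spaces and essentially surjective up to homotopy.

\begin{thm}\label{thm:A}
Let $G$ be a Lie $\infty$-groupoid.
\begin{enumerate}
\item[(i)] For every vector fibration $V\to G$, the simplicial set $\Spl(V)$ is a contractible Kan complex.
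\item[(ii)] Any two splittings $(E,\theta)$, $(E',\theta')$ of $V$ are related by an isomorphism $\Phi\colon E\to E'$ such that $\Phi_0=\id$ and $\Phi\theta$ is cohomologous to $\theta'$. It is unique up to homotopy. The representation that \cite{T} associates with a normal cleavage of $V$ is always part of a splitting.
\item[(iii)] For $0\le N\le\infty$, the semidirect product $\Rep^N_+(G)\to\VB^N(G)$ is an equivalence of simplicial categories. For all $i\geq0$,
\[
 \pi_i\Map(\bar E,\bar F)\cong H^{-i}\Hom(E,F).
\]
\end{enumerate}
\end{thm}

Part (ii) contains \cite[Thm.~4.1]{T}. The \emph{adjoint representation} $\Ad_G$ is the representation in any splitting of $TG$.

\begin{thm}\label{thm:B}
Let $f\colon H\to G$ be a hypercover of Lie $\infty$-groupoids.
\begin{enumerate}
\item[(i)] The functor $f^*\colon\Rep^\infty(G)\to\Rep^\infty(H)$ is a quasi-isomorphism on all complexes of morphisms. In particular $H^*(G;E)\cong H^*(H;f^*E)$ for every $E$.
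\item[(ii)] For every interval $J\ne\Z$, the functor $f^*\colon\Rep_J(G)\to\Rep_J(H)$ is a quasi-equivalence of dg-categories. For $0\leq N\leq\infty$, the functor $f^*\colon\VB^N(G)\to\VB^N(H)$ is an equivalence of simplicial categories.
\item[(iii)] The first statement of (ii) fails for $J=\Z$, already when $H$ is the \v Cech groupoid of a cover of the circle $G$ by two arcs.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Ad}
For a hypercover $f\colon H\to G$, the tangent map $Tf$ induces a homotopy equivalence $\Ad_H\to f^*\Ad_G$, canonical up to homotopy. Hence the adjoint representation and the cohomology $H^*(G;\Ad_G)$ are Morita invariants.
\end{cor}

\subsection{The space of splittings}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
We must extend every map $\partial\Delta^k\to\Spl(V)$ to $\Delta^k$. For $k=0$ this is Theorem \ref{thm:key}(ii). For $k\ge1$ we are given a splitting over $B=\partial\Delta^k\times G$. Define $R$ and $\theta$ over $\Delta^k\times G$ by using the given splitting on the simplices of $B$, and the pullback of a fixed splitting of $V$ on all the others. Then $R$ is a pre-representation and $\hat\theta=\id$, while $\Omega_R$ and $D\theta$ vanish over $B$. Lemmas \ref{lem:compare} and \ref{lem:correct}, for the identity map of $\Delta^k\times G$, give the extension.
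\end{proof}

\begin{prop}\label{prop:morphism}
Let $\phi\colon V\to W$ be a morphism of vector fibrations over $G$, with splittings $(E,\theta)$ and $(F,\vartheta)$. There is an intertwiner $\Phi\colon E\to F$ such that $\Phi\theta$ is cohomologous to $\vartheta\circ\phi$, and it is unique up to homotopy. It can be chosen so that $\Phi_0$ is the induced map $\hat V\to\hat W$.
\end{prop}

\begin{proof}
Uniqueness follows from Theorem \ref{thm:key}(iii). Let $\Phi'$ be the cochain whose only component is the induced map $\hat V\to\hat W$. Both $D\Phi'$ and $\xi=\vartheta\circ\phi-\Phi'\theta$ lie in $\Fil^1$, and $D\xi=-(D\Phi')\theta$. Since $\theta^*$ is a quasi-isomorphism on $\Fil^1$, there is $\Phi''\in\Fil^1$ such that $D\Phi''=-D\Phi'$ and $\xi-\Phi''\theta$ is exact. Take $\Phi=\Phi'+\Phi''$.
\end{proof}

For $\phi=\id$, this and Lemma \ref{lem:invert} prove the assertions about $\Phi$ in Theorem \ref{thm:A}(ii).

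For the last assertion of (ii), we recall what is proved in \cite[\S3.2]{T}. Let $I^m=(\Delta^1)^m$, with face inclusions $\delta_{i|0}$, $\delta_{i|1}$. Let $\alpha\colon I^m\to\Delta^m$ send $(r_1,\dots,r_m)$ to the largest $i$ with $r_i=1$, or to $0$ if there is none. A normal cleavage determines simplicial maps $P(g,v)\colon\Delta^n\times I^m\to V$, for $g\in G_m$ and $v\in V^{-n}_{sg}$. They lie over $g\alpha\circ\mathrm{pr}$, are smooth in $(g,v)$ and linear in $v$, and have the following properties.
\begin{enumerate}
\item[(a)] $P(x,v)=v$ for a vertex $x$. The face of $P(g,v)$ given by the $j$-th face of $\Delta^n$ is $P(g,d_jv)$, and the face given by $\delta_{i|0}$ is $P(d_ig,v)$.
\item[(b)] The face given by $\delta_{i|1}$ is $P(t_{m-i}g,T)$, where $T=P(s_ig,v)\circ(\id\times\delta_{i|1})$. Here $P(h,T)$ is defined by $P(h,T)\circ(a\times\id)=P(h,Ta)$ for each simplex $a$ of the domain of $T$.
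\item[(c)] $P(g,u_jv)$ and $P(u_ig,v)$ factor through $P(g,v)$.
\end{enumerate}
Let $c_{n,m}$ be the fundamental chain of $\Delta^n\times I^m$, that is, the shuffle product of those of the factors. Put $R_0=d$. For $m\geq1$, let $R_m(g)v$ be the image of $c_{n,m-1}$ under $P(g,v)\circ(\id\times\delta_{m|1})$, summed in the fibre over $tg$. These operators descend to a representation $\hat R$ on $\hat V$, which is the one associated with the cleavage.

Now let $(S,\theta)$ be any splitting of $V$, and define
\[
 \Psi_m(g)v=\theta\bigl(P(g,v)\,c_{n,m}\bigr),
\]
where $\theta$ is extended linearly to formal sums of simplices. Let $m\geq1$ and $\nu=n+m$. We evaluate the equation $D\theta=0$, in the form \eqref{eq:cocycle}, on the chain $P(g,v)c_{n,m}$.

A maximal simplex of $\Delta^n\times I^m$ is a path of $\nu$ unit steps. For $k\geq1$, its last $k+1$ vertices have distinct images in $\Delta^m$ exactly when its last $k$ steps are in the directions $m-k+1,\dots,m$, in this order. By (a), these simplices contribute $S_k(t_kg)\Psi_{m-k}(s_{m-k}g)v$ to the $k$-th term of the first sum in \eqref{eq:cocycle}. Since $S$ is unital, the other simplices contribute nothing for $k\ge2$, and contribute the value of $\theta$ on their last face for $k=1$. Together with the second sum in \eqref{eq:cocycle}, these last faces give $(-1)^\nu$ times the value of $\theta\circ P(g,v)$ on
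\[
 \partial c_{n,m}=\sum_{j=0}^n(-1)^j(\delta_j\times\id)c_{n-1,m}+\sum_{i=1}^m(-1)^{n+i}(\id\times\delta_{i|0}-\id\times\delta_{i|1})c_{n,m-1},
\]
with the term in $\delta_{m|0}$ omitted; here $\delta_j$ is the $j$-th face inclusion of $\Delta^n$, and the first sum is absent if $n=0$. By (b), the associativity of the shuffle product, and linearity in $v$, the value on the face $\delta_{i|1}$ is $\Psi_{m-i}(t_{m-i}g)R_i(s_ig)v$. Using (a) for the other faces, we obtain
\[
 \sum_{k+l=m}S_k(t_kg)\Psi_l(s_lg)+\sum_{0<i<m}(-1)^{m-i}\Psi_{m-1}(d_ig)-\sum_{k+l=m}(-1)^k\Psi_k(t_kg)R_l(s_lg)=0 .
\]
For $m=0$ the same equation says that $\hat\theta$ is a chain map.

By (c) and a dimension count, all the simplices occurring in $\Psi_m(g)v$ are degenerate when $g$ or $v$ is. So $\Psi$ descends to an intertwiner $(\hat V,\hat R)\to(\hat V,S)$ with $\Psi_0=\hat\theta=\id$. It is invertible by Lemma \ref{lem:invert}, and $(\hat R,\Psi^{-1}\theta)$ is a splitting. This completes the proof of Theorem \ref{thm:A}(ii).

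\subsection{The semidirect product as an equivalence}

We need two standard pieces of homotopy theory, in the present setting.

\begin{lem}\label{lem:frame}
Let $X$ be a contravariant functor from finite simplicial sets to cochain complexes which takes finite colimits to limits and inclusions to surjections. Suppose that $X(\Delta^0)\to X(K)$ is a quasi-isomorphism for every weakly contractible $K$. Then $\pi_iZ^0X(\Delta^\bullet)\cong H^{-i}X(\Delta^0)$, naturally in $X$.
\end{lem}

\begin{proof}
Let $N_k$ and $B_k$ be the kernels of the restrictions from $X(\Delta^k)$ to the $0$-th horn and to the boundary. The complexes $N_{k+1}$ are acyclic, and $d_0$ gives exact sequences $0\to B_{k+1}\to N_{k+1}\to B_k\to0$. Hence $d_0Z^0N_{i+1}$ is the space of coboundaries of degree zero in $B_i$. Therefore
\[
 \pi_i=Z^0B_i/d_0Z^0N_{i+1}=H^0B_i\cong H^{-1}B_{i-1}\cong\dots\cong H^{-i}B_0 .\qedhere
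\]
\end{proof}

\begin{lem}\label{lem:whitehead}
Let $\phi\colon V\to W$ be a morphism of vector fibrations over $G$ that induces a quasi-isomorphism $\hat V\to\hat W$. Then $\phi$ is a homotopy equivalence, and $V\oplus A\cong W\oplus A'$ for some acyclic vector fibrations $A$, $A'$.
\end{lem}

\begin{proof}
Let $A$ be acyclic. We claim that a morphism $a\colon V'\to A$ extends to any simplicial vector bundle $V''$ containing $V'$ as a subbundle. Suppose that an extension has been constructed in degrees $<n$. It prescribes the values of the extension on the degenerate simplices of $V''_n$. Realize $A_n$ as a summand of a trivial bundle. Lemma \ref{lem:DK} gives a linear map $\beta$ on $V''_n$ with the prescribed degenerate values. The difference $a_n-\beta$ is normalized on $V'_n$. Extend it linearly to $V''_n$, apply $\Pi$, add the result to $\beta$, and project to $A_n$. We now have a map $V''_n\to A_n$ that is correct on $V'_n$ and on degenerate simplices. Its failure to commute with faces is a map to the bundle of boundaries in $A$, which vanishes on $V'_n$ and on degenerate simplices. Lift this map by a linear section of the surjection from $A_n$ to that bundle, and subtract it. This proves the claim.

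It follows that $A$ is a direct summand of any simplicial vector bundle containing it. Also $A$ is contractible, as one sees by extending $(\id,0)$ from $\R[\partial\Delta^1]\otimes A$ to $\R[\Delta^1]\otimes A$.

Let $Q\to G$ be the fibrewise mapping path space of $\phi$. Its fibre over $g\in G_n$ consists of a vector $v\in V_g$ and a lift $\Delta^n\times\Delta^1\to W$ of $g\circ\mathrm{pr}$ that starts at $\phi v$. These fibres are the kernels of a vector bundle map. Their dimension is locally constant, since the prism is built from its base by finitely many horn fillings. So $Q$ is a simplicial vector bundle. As usual, $Q\to V$ is a trivial Kan fibration with a section given by constant paths, and the endpoint map $Q\to W$ is a Kan fibration. The map $\phi$ is a weak equivalence on the fibres over $G$, hence on total spaces, so $Q\to W$ is a trivial Kan fibration too. The kernels $A$, $A'$ of the two projections are therefore acyclic, and $V\oplus A\cong Q\cong W\oplus A'$. Finally, $\phi$ is the composite $V\to Q\to W$ of two homotopy equivalences.
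\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(iii)]
For $E,F\in\Rep^N_+(G)$, consider the natural map
\[
 \tau^*\colon\Hom_{K\times G}(E,F)\longrightarrow C(K\times\bar E;F).
\]
For $K=\Delta^\bullet$, its effect on $Z^0$ is the map $\Map(E,F)\to\Map(\bar E,\bar F)$, by \eqref{eq:yoneda}. Both sides take colimits in $K$ to limits. They take inclusions to surjections, by extension by zero. For weakly contractible $K$, the map $K\times G\to G$ is aspherical and $(E,\tau)$ is a model of $K\times\bar E$ along it. By Theorem \ref{thm:key}(i) and (iii), both sides then receive compatible quasi-isomorphisms from $\Hom_G(E,F)$. Lemma \ref{lem:frame} shows that the map of mapping spaces is a weak equivalence, and computes its homotopy groups.

Any $V\in\VB^N(G)$ has a splitting $(E,\theta)$, with $E\in\Rep^N_+(G)$. The corresponding morphism $V\to\bar E$ is a homotopy equivalence by Lemma \ref{lem:whitehead}.
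\end{proof}

\begin{rmk}
The simplicial category $\Rep^N_+(G)$ presents the usual $\infty$-category of the dg-category \cite[\S1.3.1]{Lu}. The latter has mapping spaces $Z^0(C^*(\Delta^\bullet)\otimes\Hom_G(E,F))$, where $C^*$ denotes normalized cochains with the cup product. The two enrichments are the edges of the bisimplicial enrichment $Z^0(C^*(\Delta^j)\otimes\Hom_{\Delta^k\times G}(E,F))$. By Lemma \ref{lem:frame} this is homotopically constant in each direction, so both edges are equivalent to its diagonal.
\end{rmk}

We also learn exactly how much of a vector fibration its splitting remembers. For VB-groupoids, compare \cite[\S6]{dHO}.

\begin{cor}
The representations obtained by splitting two vector fibrations $V,W\to G$ are homotopy equivalent if and only if $V\oplus A\cong W\oplus A'$ for some acyclic vector fibrations $A$, $A'$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:A}(iii), the first condition says that $V$ and $W$ are homotopy equivalent. Now use Lemma \ref{lem:whitehead} and the contractibility of acyclic vector fibrations.
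\end{proof}

\subsection{Descent along hypercovers}

\begin{proof}[Proof of Theorem \ref{thm:B}(i) and (ii)]
Part (i) is a case of Theorem \ref{thm:key}(i). For (ii) we must show that every $F\in\Rep_J(H)$ is homotopy equivalent to a pullback from $\Rep_J(G)$.

Suppose first that $J=[-N,0]$, with $N\le\infty$. By Theorem \ref{thm:key}(ii), the vector fibration $\bar F\to H$ has a model $(E,\theta)$ along $f$ with $E\in\Rep^N_+(G)$. It also has the model $(F,\tau)$ along the identity of $H$. Apply Theorem \ref{thm:key}(iii) to this second model. We obtain an intertwiner $\Phi\colon F\to f^*E$ with $\Phi\tau$ cohomologous to $\theta$. Then $\Phi_0\hat\tau$ is chain homotopic to $\hat\theta$, so $\Phi_0$ is a quasi-isomorphism. By Lemma \ref{lem:invert}, $\Phi$ is a homotopy equivalence.

The semidirect product commutes with $f^*$. So this case, together with Theorem \ref{thm:A}(iii), gives the assertion about $\VB^N$.

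A representation can be shifted by one degree, on replacing $R_m$ by $(-1)^{m-1}R_m$ and the components $\Phi_m$ of an intertwiner by $(-1)^m\Phi_m$. This commutes with pullback, and settles every $J$ that is bounded above.

If $J$ is bounded below, we dualize. Let $G^\op$ be $G$ with the order of the vertices reversed; then $H^\op\to G^\op$ is a hypercover. For a cochain $\Phi$ from $E$ to $F$ on $G$, define a cochain from $F^*$ to $E^*$ on $G^\op$ by
\[
 \Phi^\dagger_m(g)=(-1)^{m(m+1)/2}\,\Phi_m(g)^{\mathsf T},
\]
where $\mathsf T$ is the transpose with the Koszul sign rule. The formulas for composition and $\delta$ give
\[
 (\Phi\Psi)^\dagger=(-1)^{|\Phi||\Psi|}\Psi^\dagger\Phi^\dagger,\qquad(\delta\Phi)^\dagger=\delta(\Phi^\dagger).
\]
Hence $(E,R)\mapsto(E^*,-R^\dagger)$ is an anti-equivalence of dg-categories from $\Rep_J(G)$ to $\Rep_{-J}(G^\op)$. It commutes with pullback, which reduces this case to the previous one.
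\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ad}]
A splitting of $TG$ pulls back to a splitting of $f^*TG$. Proposition \ref{prop:morphism}, applied to $Tf\colon TH\to f^*TG$, gives an intertwiner $\Phi\colon\Ad_H\to f^*\Ad_G$, unique up to homotopy, such that $\Phi_0$ is the induced map of Dold--Kan complexes.

That $\Phi_0$ is a quasi-isomorphism is known; cf.\ \cite{CZ}. Indeed, tangent spaces commute with the fibre products that build the target of \eqref{eq:matching}. Since \eqref{eq:matching} is a submersion at $1_nx$, the map of simplicial vector spaces $T_{1_\bullet x}H_\bullet\to T_{1_\bullet fx}G_\bullet$ is a trivial Kan fibration for each $x\in H_0$. Now apply Lemma \ref{lem:invert}, and Theorem \ref{thm:B}(i) for the cohomology.
\end{proof}

\subsection{A representation that does not descend}

We finish with the proof of Theorem \ref{thm:B}(iii). The obstruction is a monodromy of ranks. It is reminiscent of the dimension torsor of a Tate module \cite{Dr}.

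Let $G$ be the constant simplicial manifold $\R/\Z$. Its representations are just the complexes of vector bundles on the circle. Cover the circle by $U_1=(-\frac12,\frac12)$ and $U_2=(0,1)$, and let $f\colon H\to G$ be the nerve of the \v Cech groupoid. This is a hypercover, and $U_1\cap U_2=U_1\smallsetminus\{0\}$.

Let $a$ be a smooth function on $\R$ that is positive for $x>0$ and zero for $x\le0$. Let $P$ be the complex on $U_1$ with a trivial line bundle in each degree $n\in\Z$, whose differential $d_P^n$ is $a(x)$ for even $n$ and $a(-x)$ for odd $n$. It is exact at every $x\ne0$. Let $F$ be the complex on $H_0=U_1\sqcup U_2$ that equals $P$ on $U_1$ and zero on $U_2$.

For $p\ge1$, the nondegenerate simplices of $H_p$ form two copies of $U_1\cap U_2$, which are open and closed in $H_p$. On these, $s^*F$ and $t^*F$ are contractible. So for any pre-representation on $F$, the complexes $\gr^p\Hom(F,F)$ with $p\ge1$ are acyclic. Lemma \ref{lem:correct}, for the zero vector fibration and the identity map of $H$, makes $F$ a representation of $H$.

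Suppose that there were a homotopy equivalence $\Phi\colon F\to f^*E$. Then $E$ would be pointwise exact on the connected set $U_2$. By $(*)$, the differential $d_E^0$ would have a constant rank $r$ there. Likewise the cone of $\Phi_0\colon P\to E|_{U_1}$ would be pointwise exact, so its differential on $P^1\oplus E^0$ would have constant rank on $U_1$. At a point $x\ne0$ both $P_x$ and $E_x$ are exact, so the cone is isomorphic to their shifted direct sum, and this rank is $r+\rk d_P^1(x)$. That equals $r$ for $x>0$ and $r+1$ for $x<0$, a contradiction. \qed

\end{document}
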